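# Zweig-rule-satisfying final-state interactions in $B$ decays to pseudoscalar mesons to all orders in rescattering and SU(3) breaking

Claude

*Autonomous unpublished manuscript*

**Abstract**

We treat Zweig-rule-satisfying final state interactions (FSIs) in $B\to PP$ decays without expanding in their strength. Any number of intermediate channels, charmed ones included, and any pattern of SU(3) breaking are admitted. First, the unitarity condition is solved in general. Then we show that if the strong $S$-matrix violates the Zweig rule by $\delta$ in operator norm, Watson's equation is solved by a unitary rescattering operator which violates it by at most $\delta$. Thus, formulas containing a single rescattering diagram hold to all orders, with an error controlled by $\delta$. The customary operator $\mathbf S^{1/2}$ does not have this property. We give these formulas, recover the known three-parameter ones as a special case, and point out a fourth parameter which SU(3) breaking adds to them. Finally, we derive an optimal bound on the rescattering-induced colour-suppressed and penguin amplitudes in $B\to K\pi$. An exactly unitary example shows that both may be present while the $B^0\to K^+K^-$ amplitude vanishes.

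PACS numbers: 13.25.Hw, 11.30.Hv, 11.80.Gw

## 1 Introduction

Decays of $B$ mesons into two light pseudoscalar mesons ($B\to PP$) are usually described with a few short-distance (SD) quark diagrams. How far final state interactions (FSIs) modify this description remains unsettled. Inelastic rescattering may be large at the $B$ mass [1], and recent global analyses disagree on how much SU(3) breaking the data require [2]. It is therefore useful to know what follows from unitarity and the Zweig rule alone.

Żenczykowski and Łach [3], extending the SU(3)-symmetric analysis of [4], expressed Zweig-rule-satisfying inelastic rescattering through three parameters $c$, $d$, $u$. Only $u$ is limited by $B^0\to K^+K^-$. Their formulas are of first order in rescattering. They also assume that SD amplitudes are proportional in all channels, that each exchanged strange quark costs a factor $\epsilon$, and that charmed states may be ignored. The restriction to first order is the hardest to remove, because two allowed diagrams in succession generally form a forbidden one. Cancellations among such two-step processes were studied for meson mixing by Lipkin and by Geiger and Isgur [5].

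Other work included charmed states at lowest order in their coupling to $PP$ [6,7], or summed rescattering among the $PP$ states for exact SU(3) [6,8]. The result closest to ours is due to Chua [8]. He found that in the nonet-symmetric $PP$ system all powers of the $S$-matrix keep the quark-line form only if either quark exchange or annihilation is absent. We know of no deterministic all-order treatment with inelastic channels and broken SU(3).

In the present paper we give such a treatment. After fixing the SD amplitudes (Section 2), we solve the unitarity condition (Section 3). Section 4 contains the main result, Eq. (14), and the resulting amplitudes. Section 5 concerns the size of rescattering effects. No fit to data is attempted.

## 2 Short-distance amplitudes

A two-meson state is specified by a flavour structure $(i\bar j,\,k\bar l)$, with flavours $u,d,s,c$, and by a vector in a channel space $V$. The basis of $V$ labels the ordered pair of meson multiplets and the partial wave. By Bose symmetry, physical states are invariant under interchange of the two flavour pairs combined with the corresponding real involution $\sigma$ of $V$. The $PP$ channel is a real unit vector $\phi=\sigma\phi$.

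As in [4], multi-meson states may be counted as decay products of two heavier mesons. All remaining channels form a space $Y$. Channels closed for some flavours are kept as decoupled states. We take $V$ and $Y$ to be finite-dimensional, but none of our bounds depends on their dimensions.

For a spectator quark $x$ and the transition $\bar b\to\bar y$ ($y=d,s$), the SD amplitudes form the Bose-symmetrized vector

$$
\begin{aligned}
\mathbf w={}&\vec T\,(u\bar y,x\bar u)+\vec C\,(u\bar u,x\bar y)+\vec T_c\,(c\bar y,x\bar c)+\vec C_c\,(c\bar c,x\bar y)\\
&+\sum_{q=u,d,s}\left[\vec P_q\,(q\bar y,x\bar q)+\vec S_q\,(q\bar q,x\bar y)\right].
\end{aligned}\tag{1}
$$

The coefficients are the tree, colour-suppressed, charmed, penguin and singlet penguin amplitudes. They are vectors in $V$, and we assume neither proportionality nor SU(3) relations among them.

The strong $S$-matrix $\mathbf S$ is unitary, and it is symmetric by time reversal. It conserves isospin, strangeness, charm and charge conjugation. For each CKM factor the full amplitudes obey Watson's equation [1,9]

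$$\mathbf W=\mathbf S\mathbf W^*. \tag{2}$$

Let $\mathbf F$ be any unitary matrix with $\mathbf F\mathbf F^T=\mathbf S$. Then Eq. (2) says precisely that $\mathbf F^\dagger\mathbf W$ is real, so that

$$\mathbf W=\mathbf F\mathbf w \tag{3}$$

with real $\mathbf w$. Identifying this vector with the SD amplitudes (1) is the standard assumption of the approach [3,6,8], and we retain it. Those papers take $\mathbf F=\mathbf S^{1/2}$, which Eq. (2) does not require.

## 3 SU(3)-breaking scattering with Zweig rule

### 3.1 Allowed diagrams

By the Zweig rule we mean that no line joins the quark and the antiquark of the same external meson. We assign each quark a *type*: light, strange or charmed. Every diagram may depend arbitrarily on the types of all its lines.

Let $\mathcal D$ be the set of operators which change no flavours and act on $V$ through a matrix depending on the four types. On $Y$ they are multiples of $1$. This set describes Pomeron exchange, both elastic and diffractive.

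Let $X$ interchange the two quarks, with $X=0$ on $Y$, and put $\mathcal X=\mathcal DX$. These are the crossed diagrams. By Bose symmetry they include the interchange of antiquarks. Both sets are closed under Hermitian conjugation and transposition. Moreover, $\mathcal D$ is an algebra, $\mathcal D\mathcal X=\mathcal X\mathcal D=\mathcal X$, and $\mathcal X\mathcal X\subset\mathcal D$.

In the remaining, uncrossed diagrams, the *inner* pair $k\bar j$, the *outer* pair $i\bar l$, or both are annihilated and created anew. (Double annihilation is included in [8] but not in [3].) A pair can annihilate only in the states $(u\bar u+d\bar d)/\sqrt2$, $s\bar s$ or $c\bar c$. Let $Q$ project onto two-meson states in which neither pair is in such a state, with $Q=0$ on $Y$. This projector is real and commutes with $\mathcal D$.

Uncrossed diagrams vanish when multiplied by $Q$ on either side. Conversely, any symmetry-conserving operator with this property acts on two-meson states as a sum of uncrossed diagrams. Indeed, if only one pair can annihilate, the other lies in one of seven isospin multiplets: the light isovector, or one with open strangeness or charm. Their quantum numbers are distinct and nontrivial, so by Schur's lemma this pair passes through unchanged. The states in which both pairs can annihilate are flavour neutral, and any transition among them is a double annihilation.

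Denote the annihilation-free part of $\mathbf S$ by

$$\mathbf S_0=\mathbf S_D+\mathbf S_X,\qquad \mathbf S_D\in\mathcal D,\quad \mathbf S_X\in\mathcal X, \tag{4}$$

with $\mathbf S_0=1$ on $Y$. Both terms are symmetric and conserve the quantum numbers listed above. The annihilation-free diagrams in $\mathbf S^\dagger\mathbf S$ come only from $\mathbf S_0^\dagger\mathbf S_0$. Hence unitarity, imposed diagram by diagram, gives

$$\mathbf S_D\pm\mathbf S_X\ \text{ are both unitary}. \tag{5}$$

For an *arbitrary* $\mathbf S$ we choose any $\mathbf S_0$ with these properties, preferably the closest one, and define

$$N=\mathbf S-\mathbf S_0,\qquad \delta=\|NQ\|=\|QN\|. \tag{6}$$

The Zweig rule holds exactly when $\delta=0$.

As an example, consider the $K\pi$ sector $(i\bar j,k\bar s)$ with light $i,j,k$. It contains isospin $3/2$, on which $X=1$, and two isospin-$1/2$ structures $v_0$ and $v_1$. In these the inner pair has isospin $0$ and $1$ respectively, and

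$$Xv_0=\tfrac12v_0+\tfrac{\sqrt3}{2}v_1,\qquad Xv_1=\tfrac{\sqrt3}{2}v_0-\tfrac12v_1 . \tag{7}$$

Only $v_0$ can annihilate. An operator obeying the Zweig rule acts in this sector as

$$M_D+M_XX+2M_U\,v_0v_0^\dagger , \tag{8}$$

with matrices $M$ on $V$, apart from transitions between $v_0$ and other sectors.

Here condition (5) follows from ordinary unitarity. Put $L_1=M_D^\dagger M_D+M_X^\dagger M_X$ and $L_2=M_D^\dagger M_X+M_X^\dagger M_D$. The isospin-$3/2$ states give $L_1+L_2=1$, and the $v_1$ states give $L_1-L_2/2=1$. Hence $L_1=1$ and $L_2=0$.

### 3.2 Diagrams without annihilation

Every $\mathbf S_0$ as above can be written as

$$\mathbf S_0=R\,(D+iH)\,R^T,\qquad D\ge0,\quad [D,H]=0,\quad D^2+H^2=1. \tag{9}$$

Here $R\in\mathcal D$ is unitary, while $D\in\mathcal D$ and $H\in\mathcal X$ are real and symmetric. This is an analogue of the polar form of scattering matrices used in transport theory [10].

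To derive it, suppose first that $\mathbf S_D$ is invertible, and write its polar decomposition as $\mathbf S_D=R^2|\mathbf S_D|$. By uniqueness of this decomposition, $R^2$ is symmetric. We take its root $R$ to be a function of it, so that $R\in\mathcal D$ and $R^*=R^\dagger$. Then

$$D=R^\dagger\mathbf S_DR^*=R|\mathbf S_D|R^\dagger$$

is nonnegative and symmetric, hence real. If $\mathbf S_D$ is singular, apply this to $\mathbf S_D+t$ and take a subsequence $t\to0$ along which $R$ converges.

Put $Z=R^\dagger\mathbf S_XR^*\in\mathcal X$. Condition (5) gives

$$Z^\dagger Z=ZZ^\dagger=1-D^2,\qquad DZ+Z^\dagger D=0 .$$

Thus $Z$ commutes with $D$ and is anti-Hermitian on the range of $D$. On the kernel of $D$ it is unitary. There we multiply $R$ by $(-Z^2)^{1/4}\in\mathcal D$, after which $Z^2=-1$. Now $H=-iZ$ is Hermitian and symmetric everywhere, which proves Eq. (9).

Since $R$ commutes with $Q$, replacing $\mathbf S$ by $R^\dagger\mathbf SR^*$ and $\mathbf F$ by $R^\dagger\mathbf F$ changes none of our norms. We may therefore put $R=1$ in the derivations and restore it at the end.

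### 3.3 General solution of unitarity

Unitarity of $\mathbf S$ and $\mathbf S_0$ gives $\mathbf S_0^\dagger N=-N^\dagger\mathbf S$, so that

$$\|Q\,\mathbf S_0^\dagger N\|=\delta . \tag{10}$$

For $\delta=0$ we therefore have $QN=0$ and $Q\mathbf S_X^\dagger N=0$. With $R=1$, the range of $N$ lies in

$$\mathcal M=\{\psi:\ Q\psi=0,\ \ QH\psi=0\}. \tag{11}$$

This subspace is real. It is invariant under $D$, and also under $H$ because $QH^2=(1-D^2)Q$. Since $N$ is symmetric, it acts within $\mathcal M$ and vanishes on $\mathcal M^\perp$. Consequently,

$$\mathbf S=R\left[(D+iH)\big|_{\mathcal M^\perp}\oplus\Gamma\right]R^T, \tag{12}$$

where $\Gamma$ is a symmetric unitary matrix on $\mathcal M$. Conversely, any such $\Gamma$ which respects the conservation laws gives $\delta=0$, because the range of $Q$ lies in $\mathcal M^\perp$. Thus Eq. (12) is the general solution.

In the $K\pi$ sector, Eq. (7) turns the condition $Q\mathbf S_X^\dagger N=0$ into

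$$M_X^\dagger M_U=0, \tag{13}$$

and likewise for transitions into $v_0$ from other sectors. Exchange and annihilation thus act on orthogonal combinations of channels. For a single channel one of them must vanish. This extends Chua's alternative [8] to arbitrary SU(3) breaking. With more channels both may occur.

## 4 Rescattering to all orders

### 4.1 The rescattering operator

Our main result is the following. *For any $\mathbf S$ and $\mathbf S_0$ as in Section 3.1, there are unitary operators $\mathbf F$ and $\mathbf F_0\in\mathcal D+\mathcal X$ such that*

$$\mathbf F\mathbf F^T=\mathbf S,\qquad \|Q(\mathbf F-\mathbf F_0)\|\le\frac{\delta}{\sqrt2},\qquad \|(\mathbf F-\mathbf F_0)Q\|\le\delta . \tag{14}$$

The constants do not depend on the strength of rescattering, the number of channels, or the size of SU(3) breaking.

To prove this, put $R=1$ and define

$$\mathbf F_0=(2+2D)^{-1/2}\,(1+\mathbf S_0). \tag{15}$$

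This operator is symmetric and belongs to $\mathcal D+\mathcal X$. Since $\mathbf S_0+\mathbf S_0^\dagger=2D$, it is unitary and $\mathbf F_0^2=\mathbf S_0$. Next, let

$$G=\mathbf F_0^\dagger\,\mathbf S\,\mathbf F_0^\dagger=1+\mathbf F_0^\dagger N\mathbf F_0^\dagger,\qquad \mathbf F=\mathbf F_0\,G^{1/2}. \tag{16}$$

The matrix $G$ is symmetric and unitary. So is its root $G^{1/2}$, whose eigenphases we take in $(-\pi/2,\pi/2]$. Hence $\mathbf F$ is unitary and $\mathbf F\mathbf F^T=\mathbf F_0G\mathbf F_0=\mathbf S$.

The operator $E=(1+G^{1/2})^{-1}$ commutes with $G$ and has norm at most $1/\sqrt2$. From $G^{1/2}-1=(G-1)E$ we get

$$\mathbf F-\mathbf F_0=N\,\mathbf F_0^\dagger E=\mathbf F_0\,E\,(G-1). \tag{17}$$

The first form gives the first inequality in (14).

For the second inequality, recall that $G$ is symmetric, $Q$ is real, and $D\ge0$ commutes with $Q$. Using Eqs. (6), (10) and (15),

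$$\|(G-1)Q\|=\|Q\mathbf F_0^\dagger N\|\le\frac{\|QN\|+\|Q\mathbf S_0^\dagger N\|}{\sqrt2}=\sqrt2\,\delta . \tag{18}$$

Inserting this into the second form in Eq. (17) completes the proof.

All operators used are built from $\mathbf S$, $\mathbf S_D$ and $\mathbf S_X$, so $\mathbf F$ respects the conservation laws. If $\mathbf S_D-1$, $\mathbf S_X$ and $N$ are small, then to first order $R$, Eq. (15) and $G^{1/2}$ differ from $1$ by one half of these three quantities respectively. Thus $\mathbf F=1+(\mathbf S-1)/2+\dots$, in agreement with the first-order prescription of [3].

### 4.2 Failure of the square root

The operator $\mathbf F$ cannot in general be replaced by $\mathbf S^{1/2}$. Take the $K\pi$ sector alone, with a two-dimensional $V$ and real orthonormal basis $e_1,e_2$. Let

$$\mathbf S=R\left[e_1e_1^T\otimes e^{i\theta X}+e_2e_2^T\otimes\left(1+(e^{i\chi}-1)v_0v_0^\dagger\right)\right]R^T . \tag{19}$$

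Here $\sin\theta\ne0$, $e^{i\chi}\neq1$, and $R\in U(2)$ is such that $Re_2$ is not a multiple of a real vector. Then $\delta=0$, and the range of $N$ is $Re_2\otimes v_0$.

Suppose that a symmetric unitary square root of $\mathbf S$ has the form (8). Write it as $F'+N'$, with $F'=M_D+M_XX$ and $N'=2M_Uv_0v_0^\dagger$. By Section 3 it obeys $L_2=0$ and Eq. (13).

Matrix elements between states in the range of $Q$ determine the annihilation-free part. Hence $\mathbf S_0=F'^2$ and $N=F'N'+N'F'+N'^2$. The condition $QN=0$ now gives $M_XM_U=0$.

Neither $M_X$ nor $M_U$ vanishes. The range $\mathcal L$ of $M_U$ is therefore one-dimensional, and it is the kernel of both $M_X$ and $M_X^\dagger=M_X^*$. Thus $\mathcal L$ is real. From $L_2=0$ it follows that $M_D\mathcal L\subset\mathcal L$. The range of $N$ then lies in $\mathcal L\otimes v_0$, a contradiction.

Therefore $\mathbf S^{1/2}$ may violate the Zweig rule even when $\mathbf S$ obeys it exactly.

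### 4.3 Structure of full amplitudes

Put $N_F=\mathbf F-\mathbf F_0$. By Section 3.1, the operator $\mathbf F_0+(1-Q)N_F(1-Q)$ acts on two-meson states as a sum of single allowed diagrams. The remainder $QN_F+(1-Q)N_FQ$ consists of two terms with orthogonal ranges. By Eq. (14), its contribution to any normalized final state obeys

$$|\Delta W|\le\sqrt{3/2}\;\delta\,\|\mathbf w\| . \tag{20}$$

It remains to apply each allowed diagram once to Eq. (1) and project onto $\phi$. We denote the resulting linear functionals on $V$ as follows:

- $\langle\,\cdot\,\rangle_D$ and $\langle\,\cdot\,\rangle_X$ stand for the no-exchange and crossed diagrams.
- $\langle\,\cdot\,\rangle^q_{\rm out}$ and $\langle\,\cdot\,\rangle^q_{\rm in}$ stand for replacing the outer or inner pair by $q\bar q$.
- $\langle\,\cdot\,\rangle^{qr}_{\rm both}$ stands for replacing both pairs.

Each functional depends on the types of all lines in the term on which it acts. Following the lines gives Table 1. A physical amplitude is obtained by projecting the listed structures onto the two mesons and adding both orderings.

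**Table 1.** $B\to PP$ amplitudes to all orders in rescattering and SU(3) breaking, up to the error (20). The indices $q,r,r'$ run over $u,d,s$.

| Amplitude | Structure | Value |
|---|---|---|
| $\tilde T$ | $(u\bar y,x\bar u)$ | $\langle\vec T\rangle_D+\langle\vec C\rangle_X$ |
| $\tilde C$ | $(u\bar u,x\bar y)$ | $\langle\vec C\rangle_D+\langle\vec T\rangle_X$ |
| $\tilde S_q$ | $(q\bar q,x\bar y)$ | $\langle\vec S_q\rangle_D+\langle\vec P_q\rangle_X$ |
| $\tilde P_q$ | $(q\bar y,x\bar q)$ | $\langle\vec P_q\rangle_D+\langle\vec S_q\rangle_X+\langle\vec T\rangle^q_{\rm out}+\langle\vec T_c\rangle^q_{\rm out}+\sum_r\langle\vec P_r\rangle^q_{\rm out}+\langle\vec S_y\rangle^q_{\rm out}+\langle\vec S_x\rangle^q_{\rm in}$ |
| $\tilde E_q$ (for $x=y$) | $(u\bar q,q\bar u)$ | $\langle\vec T\rangle^q_{\rm in}$ |
| $\tilde A_q$ (for $x=u$) | $(u\bar q,q\bar y)$ | $\langle\vec C\rangle^q_{\rm in}$ |
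| $\widetilde{PA}_{qr}$ (for $x=y$) | $(r\bar q,q\bar r)$ | $\langle\vec P_r\rangle^q_{\rm in}+\langle\vec T\rangle^{qr}_{\rm both}+\langle\vec T_c\rangle^{qr}_{\rm both}+\sum_{r'}\langle\vec P_{r'}\rangle^{qr}_{\rm both}+\langle\vec S_x\rangle^{qr}_{\rm both}$ |

For $\delta=0$ the table contains three selection rules. Each would be broken by a generic sequence of two rescatterings.

1. The singlet amplitudes $\tilde S_q$ receive nothing from $\vec T$, $\vec C$, $\vec T_c$ or $\vec C_c$. Thus $B^+\to\pi^+\eta_s$ and $B^0\to\pi^0\eta_s$, with $\eta_s=s\bar s$, carry only the weak phase of the SD penguins, however large the long-distance $u$- and $c$-quark penguins may be.

2. The annihilation amplitude $\tilde A_q$ is fed only by the SD amplitude $\vec C$. A large $\tilde C$ generated from $\vec T$ by rescattering does not enhance it.

3. The charmonium amplitudes $\vec C_c$ do not contribute to any $PP$ state.

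### 4.4 Comparison with first-order formulas

Omit charm and double annihilation. Let $\vec T=T\eta$, $\vec C=C\eta$, $\vec P_q=P\eta$ and $\vec S_q=S\eta$, with a common $\eta\in V$ and $\phi^\dagger\eta=1$. Further, put

$$
\begin{aligned}
\langle\eta\rangle_D&=1-a(P_1P_2), & \langle\eta\rangle_X&=ic\,(\epsilon^{n}+\epsilon^{\bar n}),\\
\langle\eta\rangle^q_{\rm out}&=id\,\epsilon_q\epsilon_r, & \langle\eta\rangle^q_{\rm in}&=2iu\,\epsilon_q\epsilon_r .
\end{aligned}\tag{21}
$$

Here $a$ is the Pomeron correction, $r$ is the annihilated flavour, $\epsilon_u=\epsilon_d=1$ and $\epsilon_s=\epsilon$. The exponents $n$ and $\bar n$ count the strange quarks and antiquarks.

Table 1 then reduces to the formulas of [3], up to the sign conventions for meson states. For example, with primes marking $y=s$,

$$
\begin{aligned}
W(B^+\to\pi^+K^0)={}&(1-a)P'+id\,[T'+(2+\epsilon)P'+\epsilon S']\\
&+2iu\,(C'+S')+ic\,(1+\epsilon)S',\\
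W(B^0\to K^+K^-)={}&2iu\,[\epsilon T+(1+\epsilon)P].
\end{aligned}\tag{22}
$$

Even for this pattern of SU(3) breaking, Eq. (21) is incomplete. Charge conjugation maps quark interchange, with weight $\epsilon^n$, onto antiquark interchange, with weight $\epsilon^{\bar n}$. It also multiplies the amplitude by the product of the $C$-parities of the two intermediate multiplets. Channels with opposite $C$-parities therefore contribute in proportion to $\epsilon^n-\epsilon^{\bar n}$.

Such contributions vanish for exact SU(3) [4] and were omitted in [3], but they are allowed for $\epsilon\neq1$. The crossed diagram should read

$$\langle\eta\rangle_X=ic\,(\epsilon^n+\epsilon^{\bar n})+ic_-\,(\epsilon^n-\epsilon^{\bar n}), \tag{23}$$

with a fourth parameter $c_-$. The factor $(1+\epsilon)c$ becomes $(1+\epsilon)c+(1-\epsilon)c_-$ in $B\to K\pi$, and $(1+\epsilon)c-(1-\epsilon)c_-$ in $B_s\to\bar K\pi$. Thus $c_-$ breaks the U-spin relation between these decays, although their final states are charge conjugates (cf. [11]).

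## 5 Size of rescattering effects

In this section we put $\delta=0$.

### 5.1 $B\to K\pi$ decays

Write $\mathbf F$ in the form (8). The tree amplitude generates a colour-suppressed amplitude and a long-distance $u$-quark penguin:

$$C_{\rm FSI}=\phi^\dagger M_X\vec T,\qquad P_{\rm FSI}=\phi^\dagger M_U\vec T .$$

Let $T=\phi^\dagger\vec T$. Let $\rho=\|\vec T\|^2/|T|^2$ be the SD tree rate summed over all channels, in units of that for $K\pi$.

Suppose that the elastic element is due to the Pomeron alone, so that $\phi^\dagger M_D\phi=1-a$ with $0\le a\le1$, and $\phi^\dagger M_X\phi=\phi^\dagger M_U\phi=0$. Then

$$|C_{\rm FSI}|+|P_{\rm FSI}|\le\kappa\,\sqrt{\rho-1}\;|T|,\qquad \kappa=\sqrt{2a-a^2}, \tag{24}$$

and this bound cannot be improved.

To derive it, put $m_D=M_D^\dagger\phi$, and define $m_X$ and $m_U$ similarly. Unitarity of $\mathbf F_0$ gives $\|m_D\|^2+\|m_X\|^2=1$.

The rows $\phi\otimes v_0$ and $\phi\otimes v_1$ are orthogonal both in $\mathbf F$ and in $\mathbf F_0$. The second row is the same in the two operators. The first differs by $2m_U$ in its $v_0$ component and by transitions to other sectors. By Eq. (7), this gives $m_X^\dagger m_U=0$.

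The row $\phi\otimes v_0$ of $\mathbf F$ has unit norm, so

$$1+4\,{\rm Re}\,\big(m_D+\tfrac12m_X\big)^\dagger m_U+4\|m_U\|^2\le1 .$$

Hence $\|m_U\|^2\le-{\rm Re}\,m_D^\dagger m_U$. Since $m_U\perp\phi$, only the part of $m_D$ orthogonal to $\phi$ enters, and we obtain

$$\|m_X\|^2+\|m_U\|^2\le1-(1-a)^2=\kappa^2 .$$

For a suitable phase $\omega$, the left side of Eq. (24) equals $|(m_X+e^{i\omega}m_U)^\dagger\vec T|$. The vectors $m_X$, $m_U$ and $\phi$ are mutually orthogonal, so the Cauchy–Schwarz inequality gives Eq. (24).

To attain the bound, take $V$ to be a sum of two planes with bases $(\phi_1,\phi_1')$ and $(\phi_2,\phi_2')$. Let $J$ interchange $\phi_m$ and $\phi_m'$, and put $\phi=\sqrt{1-p}\,\phi_1+\sqrt p\,\phi_2$. Choose

$$(M_D,M_X,M_U)=\begin{cases}(1-a,\ i\kappa J,\ 0)&\text{on the first plane},\\ (1-a+i\kappa J,\ 0,\ -i\kappa J)&\text{on the second}.\end{cases} \tag{25}$$

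This $\mathbf F$ is unitary and symmetric, and $\mathbf S=\mathbf F^2$ obeys the Zweig rule. For $\vec T=T(\phi+\sqrt{\rho-1}\,J\phi)$, the two moduli equal $1-p$ and $p$ times the right side of Eq. (24). Every division of the bound between them is therefore possible.

The Pomeron parameters of [3] give $a(\pi K)\approx0.17$, so that $\kappa\approx0.56$. Already for $\rho=2$, unitarity allows $|d|$ up to $0.56$. The fits of [3] were confined to $|d|\lesssim0.3$ in order to stay perturbative. Neither unitarity nor the validity of Table 1 requires this restriction.

### 5.2 $B^0\to K^+K^-$ decay

Equation (13) might suggest that exact unitarity ties $c$ and $d$ to $u$. The following example shows that it does not, even for exact SU(3).

Let $V$ have the basis $\phi_0,\phi_1,\phi_2$, with $\sigma\phi_0=\phi_0$ and $\sigma\phi_1=\phi_2$. Let the product of $C$-parities be equal to $\sigma$. For $0\le\epsilon\le1$, let $\Pi_{\rm out}$ and $\Pi_{\rm in}$ project the corresponding pair onto $(u\bar u+d\bar d+\epsilon s\bar s)/\sqrt{2+\epsilon^2}$. Define

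$$\mathbf F=\begin{cases}e^{i\theta X}&\text{on }\phi_0,\\ 1+(e^{i\chi}-1)\Pi_{\rm out}&\text{on }\phi_1,\\ 1+(e^{i\chi}-1)\Pi_{\rm in}&\text{on }\phi_2,\end{cases}\qquad \sin\theta=\tfrac12(\epsilon^n+\epsilon^{\bar n})\sin\theta_0 . \tag{26}$$

This operator is unitary and symmetric, and it respects Bose symmetry and charge conjugation. Its square has the same form with doubled angles, so $\delta=0$. Double annihilation is absent because the $C$-even and $C$-odd channels $\phi_1\pm\phi_2$ cancel in it, which is Lipkin's mechanism [5].

Take $\phi=\sqrt{1-p}\,\phi_0+\sqrt{p/2}\,(\phi_1+\phi_2)$ and $\eta=\sum_m\eta_m\phi_m$. The crossed and uncrossed diagrams then have exactly the form (21), with

$$2c=\sqrt{1-p}\;\eta_0\sin\theta_0,\qquad (id,\ 2iu)=\sqrt{\frac p2}\;\frac{e^{i\chi}-1}{2+\epsilon^2}\;(\eta_1,\ \eta_2). \tag{27}$$

For $\eta_2=0$ the $B^0\to K^+K^-$ amplitude vanishes identically, while $c$ and $d$ need not. The first-order conclusion of [3] thus survives exact unitarity. Three channels suffice to combine exchange and annihilation, which exclude each other in [8].

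## 6 Conclusions

We have solved the unitarity condition for Zweig-rule-satisfying meson–meson scattering with any number of channels and arbitrary SU(3) breaking. We have shown that Watson's equation can then be solved without increasing the violation of the Zweig rule. The single-diagram structure, previously derived at first order, therefore holds to all orders with the error (20). For this purpose $\mathbf S^{1/2}$ has to be replaced by the operator of Section 4.1.

The resulting formulas include charmed intermediate states and obey three all-order selection rules. They add a fourth parameter to the known first-order formulas. In $B\to K\pi$, quark exchange and annihilation compete for the same inelasticity through the optimal bound (24). The argument for Eq. (14) does not use the choice of $\phi$, so it applies equally to final states containing vector mesons.

These results have limits. Identifying $\mathbf w$ with the SD amplitudes remains an assumption. We have not estimated $\delta$, which may be sizable in channels containing $\eta$ or $\eta'$, and in Eq. (20) it multiplies an inclusive amplitude. The results improve on perturbation theory when rescattering is strong while the Zweig rule holds well. They do not by themselves give a more precise value of $\gamma$ than existing global fits.
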